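\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\title{Convex polygonal inclusions and one measurement.\\ Removal of the distance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1989 Friedman and Isakov proved that a convex polygonal inclusion of known conductivity is determined by any single nontrivial boundary measurement, provided that its diameter is smaller than its distance from the boundary of the body. Later uniqueness theorems avoid this condition by restricting the measurement or by using more than one. We ask whether the condition can simply be deleted. We show that it can for every conductivity outside an explicit countable set of algebraic numbers. This covers all transcendental conductivities, and all rational ones except $3$ and $1/3$. For the remaining conductivities we obtain the same conclusion unless a polygon has a resonant angle. The proof continues the potential from a point where the boundaries of two competing polygons cross. The corner singularities nearest to this point are forced to cancel one another, and we show that convexity makes this impossible.
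\end{abstract}

\subsubsection*{AMS MSC2020} 35R30 (primary), 35J25, 35B60, 31A25 (secondary).

\section{Introduction}

The inverse conductivity problem with one measurement asks for the shape of an inclusion in a conducting body, given one current on the surface and the voltage it produces. Our aim is to prove that a convex polygon is determined by such data, whatever its size and position and whatever the current, apart from an arithmetic exception described below.

Let $\Omega\subset\R^2=\C$ be a bounded Lipschitz domain, let $\Gamma$ be a nonempty open subset of $\partial\Omega$, and fix $k>0$, $k\neq1$. A \emph{polygon} will always be open and convex, with closure in $\Omega$. Given a polygon $D$, we consider real solutions $u\in H^1(\Omega)$ of
\begin{equation} \label{eqn:cond}
\operatorname{div}(\sigma\nabla u)=0, \qquad \sigma=1+(k-1)\chi_D .
\end{equation}

\noindent{\bf Problem.} Do the Cauchy data $(u,\partial_nu)|_\Gamma$ of one nonconstant solution determine $D$?

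\medskip
Friedman and Isakov~\cite{FI} gave a positive answer under the condition
\begin{equation} \label{eqn:distance}
\operatorname{diam}D<\dist(D,\partial\Omega),
\end{equation}
and Ikehata~\cite{Ike} obtained reconstruction formulae under the same condition. Barcel\'o, Fabes and Seo~\cite{BFS} and Alessandrini and Isakov~\cite{AI} replaced~\eqref{eqn:distance} by the use of special boundary data. Seo~\cite{Seo} removed both~\eqref{eqn:distance} and convexity by using two suitably chosen measurements; see Hanke~\cite{Han} for stability in that setting. Liu and Tsou~\cite{LT} use one measurement, but assume that the gradient of the potential does not vanish at the vertices.

The difficulty is that a corner need not produce a singularity. For instance, $\operatorname{Re}z^2$ solves~\eqref{eqn:cond} near the corner of the first quadrant for every $k$. At such a corner the potential is invariant under a rotation, and condition~\eqref{eqn:distance} leaves enough room for this rotation to continue the exterior potential over the whole inclusion. If $\Omega$ is only a thin neighbourhood of two competing polygons, there is no such room. Two pairs of competitors are useful to keep in mind.

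\medskip
\noindent{\bf Example 1.} The squares $D_1=(-1,1)^2$ and $D_2=(0,2)^2$.

\noindent{\bf Example 2.} The equilateral triangle $D_1$ with vertices $\sqrt3\,i$ and $\pm3-2\sqrt3\,i$, and $D_2=-D_1$.

\medskip
In each example one vertex of each polygon lies inside the other polygon, where a singularity is not immediately contradictory. In example~2 these two vertices are also equidistant from the points at which the boundaries cross, so their effects there might cancel. Cancellation of this kind is the main obstacle in the general case.

\subsubsection*{Corner exponents}

Put $b=(1-k)/(1+k)$, so that $0<|b|<1$. Near a vertex of interior angle $\theta$, a solution of~\eqref{eqn:cond} is a sum of homogeneous terms whose degrees $\nu$ satisfy
\begin{equation} \label{eqn:exponents}
\sin^2\pi\nu=b^2\sin^2\tau\nu, \qquad \tau=\pi-\theta .
\end{equation}

\begin{defn}
An angle $\theta\in(0,\pi)$ is \emph{resonant} for $k$ if $\theta/\pi\in\Q$ and equation~\eqref{eqn:exponents} has a root $\nu\in\Q\setminus\Z$.
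\end{defn}

A resonant angle can exist only if $k$ belongs to the set
\[
\mathcal{E}=\left\{k>0,\ k\neq1:\ \frac{1-k}{1+k}=\frac{\sin\pi r}{\sin\pi r'}\ \text{ for some } r,r'\in\Q\setminus\Z\right\},
\]
which is countable and consists of algebraic numbers.

\subsubsection*{Uniqueness}

\begin{thm} \label{thm:main}
Let $D_1$, $D_2$ be convex polygons, none of whose angles is resonant for $k$, and let $u_1$, $u_2$ be nonconstant solutions of the corresponding equations~\eqref{eqn:cond}. If $u_1$ and $u_2$ have the same Cauchy data on $\Gamma$, then $D_1=D_2$.
\end{thm}

\begin{thm} \label{thm:all}
If $k\notin\mathcal{E}$, then every convex polygon is determined, among all convex polygons, by the Cauchy data on $\Gamma$ of any one nonconstant solution. This applies to every transcendental $k$ and to every rational $k\neq3,1/3$.
\end{thm}

The proof is by contradiction. Section~\ref{sec:local} describes the corner singularities. In section~\ref{sec:cont} we show that some vertex is singular, and that the potentials continue, up to negligible terms, as far as the nearest singular vertex. In section~\ref{sec:cross} we derive a linear relation between the singularities nearest to a crossing point and show that it cannot hold.

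\begin{rmk}
We do not settle the case in which $k\in\mathcal{E}$ and one of the polygons has a resonant angle. We know of no counterexample in that case.
\end{rmk}

\begin{rmk}
The use of reflection across the sides, and of rotational invariance at a nonsingular vertex, is due to Friedman and Isakov~\cite{FI}; see also~\cite[lemma~4.1]{Ike}. It settles the problem at once when no angle is a rational multiple of $\pi$. Theorem~\ref{thm:all} places no restriction on the angles.
\end{rmk}

\section{Local structure of the potential} \label{sec:local}

In section~\ref{ssec:sides} we recall the behaviour of a solution $u$ of~\eqref{eqn:cond} near $\partial D$. Section~\ref{ssec:indep} contains the arithmetic input, and section~\ref{ssec:classes} sets up a notion of continuation which ignores finitely many fractional powers.

\subsection{Sides and vertices} \label{ssec:sides}

\begin{lem} \label{lem:side}
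Let $x$ be an interior point of a side of $D$, and let $R$ be the reflection in that side. The function $u$ outside $D$ and the function $(1-b)u$ inside $D$ extend to harmonic functions $U$ and $V$ near $x$, and
\begin{equation} \label{eqn:reflect}
V=U-b\,U\circ R, \qquad (1-b^2)U=V+b\,V\circ R .
\end{equation}
\end{lem}

\begin{proof}
On the exterior half of a small disc put $E=(u+k\,u\circ R)/(1+k)$ and $O=(u-u\circ R)/(1+k)$. The transmission conditions give $\partial_nE=O=0$ on the side, so $E$ extends evenly and $O$ oddly. Then $u=E+kO$ outside $D$ and $u=E+O$ inside. Since $(1+b)k=1-b$, equations~\eqref{eqn:reflect} follow.
\end{proof}

In particular, a solution which is constant on a nonempty open set is constant in $\Omega$.

\begin{defn}
Let $(r,t)$ be polar coordinates about a point, with $t\in\R$. A \emph{corner series} of \emph{angle} $\theta$ and \emph{axis} $m\in\R$ is a series $\sum_\nu r^\nu\Phi_\nu(t)$ of harmonic terms, uniformly convergent for small $r$, in which $\nu$ runs through the nonnegative roots of~\eqref{eqn:exponents} and, for $\nu\notin\Z$,
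\[
\Phi_\nu(t)=\begin{cases} c_\nu\cos\nu(t-m) & \text{if } \sin\pi\nu=-b\sin\tau\nu,\\ c_\nu\sin\nu(t-m) & \text{if } \sin\pi\nu=b\sin\tau\nu.\end{cases}
\]
Its \emph{integer part} is the sum of the terms with $\nu\in\Z$. A corner series, or a finite sum of corner series with like powers collected, is \emph{essential} if it has infinitely many nonzero terms of noninteger degree.
\end{defn}

An integer root of~\eqref{eqn:exponents} satisfies $\sin\tau\nu=0$. Hence the integer part, which is harmonic in a full disc, is invariant under the rotation through $2\tau$, or equivalently through $2\theta$.

We use the following standard expansion; see~\cite[section~2]{BFI} and~\cite[proposition~2.1]{Ike}. Near a vertex of angle $\theta$, the function $(1-b)u$ inside $D$ and the function $u$ outside $D$ are corner series of angle $\theta$. Their axes bisect the interior and the exterior sector respectively. The same exponents occur in both, and equations~\eqref{eqn:reflect} hold term by term across each side.

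To see the form of the terms, expand $u$ in the eigenfunctions of $(\sigma\Phi')'+\nu^2\sigma\Phi=0$ on the circle, which may be taken even or odd about the interior bisector $t=0$. An even one is a multiple of $\cos\nu t$ inside and of $\cos\nu(t-\pi)$ outside, and matching at $t=\theta/2$ gives $\sin\pi\nu=-b\sin\tau\nu$. An odd one gives the opposite sign. The normalised eigenfunctions have bounded amplitudes, and there are $O(N)$ exponents below $N$, so both series converge for all real $t$.

We call the vertex \emph{essential} if these series are essential.

\subsection{Independence of corner series} \label{ssec:indep}

The hypothesis on the angles enters the paper only through the next proposition.

\begin{prop} \label{prop:indep}
Consider finitely many corner series with nonresonant angles, in the same polar coordinates, whose sum is not essential.
\begin{enumerate}
\item[(i)] For each $\theta$, the sum of those of angle $\theta$ is not essential.
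\item[(ii)] If there are just two series, with different axes, then neither is essential.
\end{enumerate}
\end{prop}

\begin{lem} \label{lem:skolem}
If $\theta$ is not resonant and $\lambda>0$, then equation~\eqref{eqn:exponents} has only finitely many roots in $\lambda\mathbb{N}\setminus\Z$.
\end{lem}

\begin{proof}
The sequence $\sin^2\pi\lambda n-b^2\sin^2\tau\lambda n$ satisfies a linear recurrence with constant coefficients. By the Skolem--Mahler--Lech theorem~\cite{Lec}, its zero set is the union of a finite set and finitely many arithmetic progressions. If the lemma fails, the sequence therefore vanishes on a progression containing some $n_0$ with $\lambda n_0\notin\Z$.

If $\lambda$ were irrational, $\sin^2\pi\lambda n$ would have supremum $1>b^2$ on this progression. So $\lambda$ is rational, and $\sin^2\pi\lambda n$ is constant on a subprogression through $n_0$. Then $\sin^2\tau\lambda n$ is constant there too, which forces $\tau/\pi\in\Q$. The root $\lambda n_0$ shows that $\theta$ is resonant.
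\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:indep}]
A common root of~\eqref{eqn:exponents} for two different angles satisfies $\sin^2\tau\nu=\sin^2\tau'\nu$, so $(\tau\pm\tau')\nu\in\pi\Z$. By lemma~\ref{lem:skolem}, only finitely many such roots are not integers. This proves (i). For (ii) we may now assume that the angles are equal. Two nonzero terms of degree $\nu\notin\Z$ with axes $m\neq m'$ can cancel only if $(m-m')\nu\in\pi\Z$, and lemma~\ref{lem:skolem} applies again.
\end{proof}

\subsection{Continuation modulo fractional powers} \label{ssec:classes}

A harmonic germ at $x$ is \emph{negligible} if it is a finite sum of branches of functions $\operatorname{Re}(c(z-y)^\nu)$, with $\nu\in(0,\infty)\setminus\Z$ and \emph{centres} $y\neq x$. A \emph{class} on an open set is a section of the sheaf of harmonic functions modulo negligible ones. Thus a class is given locally by harmonic functions whose differences are negligible. Classes may be added, and composed with isometries.

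Classes have the unique continuation property. Indeed, suppose a function is harmonic in a disc and negligible at one point. Continuing the finite sum shows that the function is negligible everywhere except possibly at the centres. At a centre $y$ in the disc, the terms centred at $y$ add up to a function harmonic near $y$, so their sum is zero.

Let $h$ be a class on an open disc $B$ and let $y\in\partial B$. The \emph{singular part} of $h$ at $y$ is its germ at $y$ from within $B$, taken modulo classes defined on a full neighbourhood of $y$. We call $h$ \emph{regular} at $y$ if this is zero, and \emph{singular} otherwise. By compactness and unique continuation, a class which is regular at every point of $\partial B$ extends to a larger concentric disc.

The class of a corner series centred at $y\in\partial B$ is singular at $y$ if and only if the series is essential, and the same holds for finite sums of such series. If the series is not essential, its class is that of its integer part. Conversely, if it differs by a negligible function from a function harmonic near $y$, then its noninteger terms are among the finitely many powers centred at $y$.

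\section{Continuation of the potentials} \label{sec:cont}

From now until the end of the proof of theorem~\ref{thm:main}, we assume its hypotheses and suppose that $D_1\neq D_2$. Section~\ref{ssec:reduce} makes some reductions, and section~\ref{ssec:radius} locates the obstacles to continuation.

\subsection{Reductions} \label{ssec:reduce}

Write
\[
K=D_1\cap D_2,\qquad X=\overline{D}_1\cup\overline{D}_2,\qquad S=S_1\cup S_2,
\]
where $S_j$ is the set of essential vertices of $u_j$. The complement of a union of two compact convex sets is connected, and hence so is $\Omega\setminus X$. By uniqueness for the Cauchy problem, $u_1=u_2$ on $\Omega\setminus X$.

\begin{lem} \label{lem:excluded}
Neither polygon contains the other. Their boundaries have no common segment with both polygons on the same side of it.
\end{lem}

\begin{proof}
The first assertion is the usual monotonicity argument. The field $\sigma_1\nabla u_1-\sigma_2\nabla u_2$ is divergence free and compactly supported. With $w=u_1-u_2$, this gives
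\[
\int\sigma_1|\nabla w|^2=\int(\sigma_1-\sigma_2)|\nabla u_2|^2,\qquad
\int\sigma_2|\nabla w|^2=\int(\sigma_2-\sigma_1)|\nabla u_1|^2 .
\]
If the polygons are nested, one right hand side is nonpositive and so vanishes. Then one of the $u_j$ is constant on an open set, a contradiction.

Suppose there is a common segment as described. Lemma~\ref{lem:side} gives $w=0$ in $K$. Thus $w$ is harmonic in $T=D_1\setminus\overline{D}_2$ and zero on $\partial T$, so it vanishes in $T$. It vanishes in $D_2\setminus\overline{D}_1$ for the same reason, and hence $u_1=u_2$ in $\Omega$. All but finitely many points of $\partial T$ lie on a side of exactly one polygon. There the common solution is harmonic and also satisfies the transmission condition, so its normal derivative vanishes. The corner expansions justify Green's formula on $T$, which gives $\int_T|\nabla u_1|^2=0$, a contradiction.
\end{proof}

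\begin{lem} \label{lem:inside}
$S_1\subset D_2$ and $S_2\subset D_1$.
\end{lem}

\begin{proof}
Let $x\notin D_2$ be a vertex of $D_1$. Then $u_1=u_2$ on a small sector at $x$ outside $X$. If $x$ is not a vertex of $D_2$, then $u_2$ extends harmonically from this sector to $x$, so only integer exponents occur. If $x$ is a vertex of $D_2$, the two exterior series differ in angle or in axis, by lemma~\ref{lem:excluded}. Proposition~\ref{prop:indep} shows that neither is essential.
\end{proof}

In particular, $S_1$ and $S_2$ are disjoint sets of vertices of $K$.

At each $x\in\Omega\setminus(D_j\cup S_j)$, let $U_j$ be the class near $x$ obtained by continuing $u_j$ from outside $D_j$. At each $x\in\overline{D}_j\setminus S_j$, let $V_j$ be the class obtained by continuing $(1-b)u_j$ from inside. At a vertex these are the classes of the integer parts. We call $U_j$ and $V_j$ the \emph{potentials}. They have the following properties.
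\begin{itemize}
\item Each restricts to the potential of the same name at nearby points where that is defined.
\item At $x\in\partial D_j\setminus S_j$, equations~\eqref{eqn:reflect} hold for every side through $x$. At a vertex of angle $\theta$, both $U_j$ and $V_j$ are invariant under the rotation through $2\theta$.
\item $U_1=U_2$ at every point of $\partial X$.
\end{itemize}

\subsection{The radius of continuation} \label{ssec:radius}

For $x\notin S_j$, let $r_j(x)\in(0,\infty]$ be the radius of the largest disc about $x$ to which a potential of index $j$ extends as a class. Where both are defined they have the same radius, by~\eqref{eqn:reflect}. Put $r_j=0$ on $S_j$ and $f=\min(r_1,r_2)$. The function $f$ is lower semicontinuous.

A unit vector $e$ is \emph{admissible} for a potential $H$ at $x\in X\setminus S$ if, for all small $\eta>0$, the point $x+\eta e$ lies in $X$ and $H$ is defined there. If $H$ extends to a disc about $x$ and is singular at a point $y$ of its boundary, then unique continuation gives
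\begin{equation} \label{eqn:descent}
f(x+\eta e)\leq|y-x-\eta e| \qquad\text{for $e$ admissible for $H$ and small }\eta>0.
\end{equation}
When $0<f(x)<\infty$, we say that $H$ is singular or regular \emph{in the direction} $e$ according to its behaviour at $x+f(x)e$. At least one potential is then singular in some direction. We shall also use the fact that no orbit of a nontrivial rotation of the circle lies in a closed arc of length less than $\pi$.

\begin{prop} \label{prop:nonempty}
The set $S$ is not empty.
\end{prop}

\begin{proof}
Suppose that $S$ is empty.

\emph{Step 1: $f=\infty$ on $X$.} Otherwise $f$ attains a finite positive minimum at some $x\in X$, say $f(x)=r_1(x)$. By~\eqref{eqn:descent}, no singular direction of a potential at $x$ makes an acute angle with an admissible one.

If $x\notin\partial D_1$, this excludes $x\in D_1\cup D_2$. Then $x\in\partial D_2\setminus\overline{D}_1$ and $r_2(x)=r_1(x)$. Exchanging the indices if necessary, we may therefore assume that $x\in\partial D_1$.

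The singular directions of $V_1$ lie in the outward normal cone of $D_1$ at $x$. At a vertex this contradicts rotational invariance. So $x$ is interior to a side, and $V_1$ is singular only in the direction of the outward normal $n$. By~\eqref{eqn:reflect}, $U_1$ is singular in both directions $\pm n$.

Since $U_1$ is singular in the direction $n$, the set $X$ lies, near $x$, in the half-plane $(z-x)\cdot n\leq0$. Hence $U_2=U_1$ at $x$. If $x\notin\overline{D}_2$, then $-n$ is admissible for $U_2$, which is impossible. So $x\in\partial D_2$ and $r_2(x)=f(x)$. By the previous paragraph, $x$ is interior to a side of $D_2$ as well. This contradicts lemma~\ref{lem:excluded}.

\emph{Step 2: only integer exponents occur.} Fix a vertex $A$ of $D_j$, and let $V$ be the function $(1-b)u_j$ on $D_j$, continued across the sides. Near the side with reflection $R$, consider the function $V\circ R$. By step~1 its class extends to $\C$. At a vertex with reflections $R$ and $R'$, the functions $V\circ R$ and $V\circ R'$, continued into $D_j$ by their series, differ by finitely many fractional powers centred at that vertex. So all these functions define the same class $h$ on $\C$.

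Now work modulo only those negligible functions whose centres differ from $A$. Unique continuation holds as before. A germ representing $h$ is locally a harmonic function plus finitely many powers centred at $A$, so it continues along every path in $\overline{D}_j\setminus\{A\}$. This set is simply connected, so the continuation is single valued.

Let $R$ and $R'$ belong to the sides at $A$. Continuation along $\partial D_j\setminus\{A\}$ takes $V\circ R$ to $V\circ R'$. Hence their series at $A$ have the same noninteger terms. A nonzero term of degree $\nu\notin\Z$ is therefore invariant under $t\mapsto t+2\theta$, so $\nu\theta\in\pi\Z$. Equation~\eqref{eqn:exponents} becomes $\sin^2\pi\nu=b^2\sin^2\pi\nu$, which is impossible.

\emph{Step 3.} By step~2, $u_j$ extends harmonically from either side to every point of $\partial D_j$. We may thus repeat step~1 with harmonic functions in place of classes. It follows that $u_1$ agrees outside $D_1$ with an entire harmonic function $F$. The maximum principle gives $u_1=F$ in $D_1$, and the transmission condition then gives $\partial_nF=0$ on $\partial D_1$. So $u_1$ is constant, a contradiction.
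\end{proof}

By lemma~\ref{lem:inside}, $K$ is therefore not empty.

\begin{prop} \label{prop:radius}
$f(x)\geq\dist(x,S)$ for all $x\in X$.
\end{prop}

\begin{lem} \label{lem:direction}
If $x\in X\setminus S$ and $f(x)<\infty$, then some potential at $x$ is singular in a direction which is admissible for it.
\end{lem}

\begin{proof}
Suppose that each potential is regular in all its admissible directions. We show that each is regular in every direction, which is a contradiction. This is immediate if $x$ lies on neither boundary. Otherwise let $W_j$ be the closed arc of directions pointing into $\overline{D}_j$. We first note:
\begin{quote}
$(*)$ if $x\in\partial D_j$ and $U_j$, $V_j$ are both regular on $W_j$, then they are regular everywhere.
\end{quote}
Indeed, by~\eqref{eqn:reflect}, $U_j$ is also regular on the reflection of $W_j$ in a side. The two arcs cover the circle or, at a vertex, a full period of $U_j$.

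If $x\in\partial D_1\setminus\overline{D}_2$, then $W_1$ is admissible for $V_1$ and for $U_2=U_1$, so $(*)$ applies.

If $x\in\partial D_1\cap D_2$, then $V_2$ is regular everywhere, $V_1$ is regular on $W_1$, and $U_1$ is regular on the closure of the complement of $W_1$. It follows that $U_1$ is regular everywhere, by~\eqref{eqn:reflect} on a side and by rotational invariance at a vertex. Hence so is $V_1$.

Up to an exchange of indices, only the case $x\in\partial D_1\cap\partial D_2$ remains. The arcs $W_1$, $W_2$ overlap, and $U_1=U_2=U$. By lemma~\ref{lem:excluded} we may choose the indices and the origin of angles so that they overlap in $[0,\gamma]$, with $W_1$ beginning at $0$ and $W_2$ at $-\eps<0$. Then $U$ is regular on $[-\eps,0]$ and on any part of $W_2$ beyond $\gamma$. Equation~\eqref{eqn:reflect} for $V_2$ makes it regular on $[-2\eps,0]$.

Let $\phi\in[0,\gamma]$. If $U$ is regular at $-\phi$, then equation~\eqref{eqn:reflect} for $V_1$ makes it regular at $\phi$, and the same equation for $V_2$ then makes it regular at $-\phi-2\eps$. By induction, $U$ is regular on $[0,\gamma]$, and so on all of $W_2$. Now $(*)$ applies.
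\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:radius}]
We use the penalisation familiar from Ekeland's variational principle. Suppose that $f(x_0)<\lambda\dist(x_0,S)$ for some $x_0\in X$ and $\lambda<1$. Let $x$ minimise $f(x)+\lambda|x-x_0|$ over $X$. Then $x\notin S$, $f(x)<\infty$, and $f(x')\geq f(x)-\lambda|x'-x|$ for all $x'\in X$. But lemma~\ref{lem:direction} and~\eqref{eqn:descent} give points of $X$ with $f(x+\eta e)\leq f(x)-\eta$.
\end{proof}

\section{Analysis at a crossing} \label{sec:cross}

In section~\ref{ssec:relation} we derive the relation between corner singularities. We treat the two examples in section~\ref{ssec:examples}, and arbitrary polygons in section~\ref{ssec:general}.

\subsection{The crossing relation} \label{ssec:relation}

Each side of $K$ lies in the boundary of exactly one $D_j$. A \emph{crossing} is a vertex of $K$ whose two sides belong to different polygons. Crossings exist because the polygons are not nested, and they do not lie in $S$.

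Choose a crossing $P$ for which $\rho=\dist(P,S)$ is least. Take $P$ as the origin, and let $B$ be the open disc of radius $\rho$ about it. We may assume that the directions from $P$ into $\overline{K}$, $\overline{D}_1$ and $\overline{D}_2$ form the arcs
\[
[0,\gamma],\qquad W_1=[0,\gamma+\eps_1],\qquad W_2=[-\eps_2,\gamma],\qquad\text{where } 0<\eps_j\leq\pi-\gamma .
\]
By proposition~\ref{prop:radius}, the potentials $U=U_1=U_2$, $V_1$ and $V_2$ at $P$ extend to $B$.

For a class $H$ on $B$, let $H[\phi]$ be the singular part of $H(e^{i\phi}z)$ at $z=\rho$. These singular parts all lie in one vector space, on which $z\mapsto\bar z$ induces a linear involution $*$. Equation~\eqref{eqn:reflect} for a side in the direction $\alpha$ reads
\begin{equation} \label{eqn:bracket}
V_j[\phi]=U[\phi]-b\,U[2\alpha-\phi]^* .
\end{equation}

Suppose that $\phi$ is admissible for a potential $H$ and that $H[\phi]\neq0$. Then~\eqref{eqn:descent} and proposition~\ref{prop:radius} give $\dist(\eta e^{i\phi},S)\leq\rho-\eta$, so $\rho e^{i\phi}\in S$. Following the potentials along the radius, and using lemma~\ref{lem:inside}, we obtain three facts.
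\begin{itemize}
\item For $\phi\in W_j$, we have $V_j[\phi]\neq0$ exactly when $\rho e^{i\phi}\in S_j$. Near such a point, $V_j$ is the class of the interior corner series.
\item $U[0]\neq0$ exactly when $\rho\in S_1$, and $U[\gamma]\neq0$ exactly when $\rho e^{i\gamma}\in S_2$. Near such a point, $U$ is the class of the exterior corner series. Also $V_2[0]=V_1[\gamma]=0$.
\item $U[\phi]=0$ on $[-\eps_2,0)\cup(\gamma,\gamma+\eps_1]$ and hence, by~\eqref{eqn:bracket}, on $(-2\eps_2,0)\cup(\gamma,\gamma+2\eps_1)$.
\end{itemize}

The function $U[\cdot]$ has the periods $2(\gamma+\eps_1)$ and $2(\gamma+\eps_2)$. If $\eps_1\neq\eps_2$, it has the period $2|\eps_1-\eps_2|$ and vanishes on a longer interval, so it vanishes identically. This is impossible because $S$ meets $\partial B$. Thus $\eps_1=\eps_2$, and we write $\eps$ for this angle. The setting is now symmetric under $\phi\mapsto\gamma-\phi$ combined with an exchange of the indices.

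Put $g(\phi)=b\,U[-\phi]^*$. The facts above, and the period $2\gamma+2\eps$, give
\begin{gather}
V_1[\phi]=U[\phi]-g(\phi),\qquad V_2[\phi]=U[\phi]-g(\phi+2\eps), \label{eqn:g1}\\
g=0\ \text{ on }(0,2\eps)\cup(\gamma,\gamma+2\eps),\qquad g(2\eps)=U[0],\qquad g(\gamma)=U[\gamma]. \label{eqn:g2}
\end{gather}
Define
\[
s(0)=U[0],\qquad s(\phi)=V_1[\phi]-V_2[\phi]\quad(0<\phi<\gamma),\qquad s(\gamma)=-U[\gamma],
\]
and $s=0$ outside $[0,\gamma]$. For $\phi\in[0,\gamma]$, we have $s(\phi)\neq0$ exactly when $\rho e^{i\phi}\in S$, and $s(\phi)$ is then the singular part of a single essential corner series. Since $s(\phi)=g(\phi+2\eps)-g(\phi)$ on $(0,\gamma)$, summation yields
\begin{equation} \label{eqn:partial}
g(\phi)=\sum_{n\geq1}s(\phi-2n\eps),\qquad 0<\phi<\gamma+2\eps,
\end{equation}
together with the \emph{crossing relation}
\begin{equation} \label{eqn:crossing}
\sum_{n\in\Z}s(\phi+2n\eps)=0,\qquad \phi\in\R .
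\end{equation}

We measure the axis of each series from the direction which points from its vertex to $P$. For $0<\phi<\gamma$, the axis of $s(\phi)$ lies in $(-\pi/2,\pi/2)$. The axes of $s(0)$ and $s(\gamma)$ are exterior bisectors, so they have opposite signs and moduli greater than $\pi/2$. By proposition~\ref{prop:indep}(ii),
\begin{equation} \label{eqn:three}
\text{if } s(0)\neq0, \text{ then $s$ is nonzero at three or more points of } 2\eps\Z .
\end{equation}

\subsection{The two examples} \label{ssec:examples}

In example~1, $\gamma=\eps=\pi/2$ at both crossings. The sum~\eqref{eqn:crossing} has at most one nonzero term, so $s=0$. This contradicts the fact that $S$ meets $\partial B$.

In example~2, $\gamma=2\eps=2\pi/3$. Equation~\eqref{eqn:crossing} leaves only the possibility $s(0)=-s(\gamma)\neq0$, and this is excluded by~\eqref{eqn:three}.

When $\eps$ is small, the sum may contain many vertices of equal angle, and proposition~\ref{prop:indep} alone does not prevent cancellation.

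\subsection{General polygons} \label{ssec:general}

\subsubsection*{Geometric inequalities}

For $\rho e^{i\phi}\in S$, let the outward normals of the two sides at this vertex have the directions $\phi-a(\phi)$ and $\phi+a'(\phi)$, in increasing order. Then $a(\phi)+a'(\phi)=\pi-\theta$, where $\theta$ is the angle of the vertex. Both numbers lie in $(-\pi/2,\pi/2)$, except that $a(0)=a'(\gamma)=\pi/2$. The axis of the interior series is $(a'(\phi)-a(\phi))/2$.

\begin{lem} \label{lem:geometry}
Let $\phi$, $\phi'$ denote arguments of points of $S\cap\partial B$.
\begin{enumerate}
\item[(i)] If $\phi<\phi'$, then $\phi'-\phi\geq2a'(\phi)$ and $\phi'-\phi\geq2a(\phi')$.
\item[(ii)] If $0<\phi<\gamma$, then $\phi\geq2a(\phi)$ and $\gamma-\phi\geq2a'(\phi)$.
\item[(iii)] If $\phi<\phi'$ and the two vertices belong to different polygons, then $2(\phi'-\phi)\geq\pi+a'(\phi)+a(\phi')$.
\end{enumerate}
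\end{lem}

\begin{proof}
(i) If $a(\phi)>0$, the line through the corresponding side separates the open arc $(\phi-2a(\phi),\phi)$ of $\partial B$ from $\overline{K}$. The same holds for $a'$ on the other side of the vertex.

(ii) By symmetry it is enough to prove the first inequality. By the argument for (i) and convexity, it is enough to find a point of $\overline{K}\setminus B$ with argument in $[0,\phi)$. Suppose there is none. Then $s=0$ on $[0,\phi)$, so~\eqref{eqn:partial} and~\eqref{eqn:g1} give $U[\phi]=V_1[\phi]$.

Moreover, the arc of $\partial K$ from $P$ to $A=\rho e^{i\phi}$ through these arguments lies in $B$, apart from its endpoint. The exterior potentials continue one another along this arc, because $U_1=U_2$ at every crossing. Hence $U$ is the class of the exterior corner series near $A$. If $A\in S_2$, this contradicts $U[\phi]=V_1[\phi]=0$. If $A\in S_1$, then by~\eqref{eqn:reflect} the difference $U-V_1$ is $b$ times a reflection of that essential series, which contradicts $U[\phi]=V_1[\phi]$.

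(iii) Call the vertices $A$ and $A'$, and put $\beta=\phi'-\phi$. The open arc of $\partial K$ between them which avoids $P$ contains a crossing $Q$, and has total turning $\kappa=\beta-a'(\phi)-a(\phi')$. We must show that $\beta+\kappa\geq\pi$, so we may assume $\kappa<\pi$. The angle $AQA'$ is at least $\pi-\kappa$, and $|QA|,|QA'|\geq\rho$ by the choice of $P$. Therefore
\[
2\rho\sin(\beta/2)=|AA'|\geq(|QA|+|QA'|)\sin\frac{\pi-\kappa}{2}\geq2\rho\sin\frac{\pi-\kappa}{2}. \qedhere
\]
\end{proof}

\subsubsection*{Translation of relations}

Fix the angle $\theta$ of some vertex in $S\cap\partial B$, and put $\tau=\pi-\theta$. Let $Y_j$ be the set of arguments of the vertices of angle $\theta$ in $S_j\cap\partial B$, and let $Y=Y_1\cup Y_2$. For $\phi\in Y_j$ write $j(\phi)=j$.

By~\eqref{eqn:g1}--\eqref{eqn:partial} and periodicity, all singular parts of $U$, $V_1$ and $V_2$ are linear combinations of the $s(\phi)$ and $s(\phi)^*$. By proposition~\ref{prop:indep}(i), each has a well-defined component of angle $\theta$, and taking this component commutes with $*$. \emph{From now on, $H[\phi]$, $g$ and $s$ denote these components.} Statements~\eqref{eqn:bracket}--\eqref{eqn:three} remain true, and $s$ is now supported on $Y$.

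By~\eqref{eqn:three} and symmetry, $Y$ contains a point of $(0,\gamma)$. Lemma~\ref{lem:geometry}(ii) then gives $2\tau\leq\gamma<\pi$. The group generated by the rotation through $2\tau$ therefore contains a rotation through an angle $\delta$ such that
\begin{equation} \label{eqn:delta}
0<\delta\leq2\tau,\qquad\text{and}\qquad \delta\leq\pi/2\ \text{ unless }\ \tau=\pi/3 .
\end{equation}

A \emph{corner term} is an expression $V_j[\phi]$ with $\phi\in Y_j$, or $U[\phi]$ with $\phi\in Y\cap\{0,\gamma\}$. A corner term is the whole singular part at the point concerned, since the vertex there has angle $\theta$. The next lemma is the central step of the proof.

\begin{lem} \label{lem:shift}
Suppose that finitely many corner terms satisfy, with real coefficients,
\[
\sum_i c_iH_i[\phi_i]+\sum_l c'_lH'_l[\phi'_l]^*=0 .
\]
Then, for $|\psi|<\pi-\delta$,
\[
\sum_i c_iH_i[\phi_i+\psi]+\sum_l c'_lH'_l[\phi'_l-\psi]^*=0 .
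\]
\end{lem}

\begin{proof}
Consider the class
\[
h(z)=\sum_i c_iH_i(e^{i\phi_i}z)+\sum_l c'_lH'_l(e^{i\phi'_l}\bar z)
\]
on $B$. Near $z=\rho$ it is the class of a sum of corner series of angle $\theta$, and this sum is not essential. So it is the class of the sum of their integer parts, which is invariant under the rotations through $\pm\delta$ about the point $\rho$.

Let $B'$ be the image of $B$ under either rotation. The rotated copy of $h$ agrees with $h$ on the connected set $B\cap B'$, so $h$ extends to $B\cup B'$. The two discs $B'$ together contain every point $\rho e^{i\psi}$ with $0<|\psi|<\pi-\delta$. Hence $h[\psi]=0$, which is the assertion.
\end{proof}

We refer to the second relation as the \emph{translate} of the first by $\psi$. Terms which vanish after a translation are discarded.

\subsubsection*{Exclusion of vertices near the ends}

A singularity translated past an end of $[0,\gamma]$ returns as its mirror image, multiplied by a factor whose modulus is not $1$. A translation followed by the opposite translation will therefore separate the outermost singularity from the others.

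\begin{prop} \label{prop:ends}
Neither $0$ nor $\gamma$ belongs to $Y$.
\end{prop}

\begin{proof}
By symmetry it suffices to exclude $0\in Y$. In that case $J=Y\cap2\eps\Z$ has at least three points, by~\eqref{eqn:three}. So $4\eps\leq\gamma\leq\pi-\eps$, and $\eps\leq\pi/5$.

We first check that $2\eps<\pi-\delta$. By~\eqref{eqn:delta}, this can fail only if $\tau=\pi/3$ and $\eps\geq\pi/6$. Then $\gamma\leq5\eps$ and $J=\{0,2\eps,4\eps\}$. If $4\eps<\gamma$, lemma~\ref{lem:geometry}(i) and (ii), applied at $4\eps$, give $\gamma-2\eps\geq2\pi/3$, whereas $\gamma-2\eps\leq\pi-3\eps\leq\pi/2$. If $4\eps=\gamma$, we may assume by symmetry that $2\eps\in Y_2$. Now $a'(0)=-\pi/6$, and $a(2\eps)=\pi/3-a'(2\eps)\geq\pi/3-\eps$ by lemma~\ref{lem:geometry}(i). Since $0\in Y_1$, part (iii) gives $5\eps\geq7\pi/6$, which is false. So translations by $\pm2\eps$ are allowed.

Equations~\eqref{eqn:bracket} and~\eqref{eqn:g2}, with periodicity, give
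\begin{equation} \label{eqn:bounce}
U[-2\eps]=b^{-1}U[0]^*,\qquad U[\gamma+2\eps]=b^{-1}U[\gamma]^*,\qquad U[\gamma]=V_2[\gamma]+b\,U[\gamma]^* .
\end{equation}
Let $\chi=1$ if $\gamma\in J$ and $\chi=0$ otherwise, and put $Z=U[0]-\chi b\,U[\gamma]^*$. The crossing relation takes the form
\[
Z+\sum_{\phi\in J\setminus\{0\}}\pm V_{j(\phi)}[\phi]=0 .
\]
Translate it by $-2\eps$ and then by $2\eps$. By~\eqref{eqn:bounce}, $Z$ is multiplied by $b^{-2}$. Each term of the sum either vanishes after the first translation, or becomes a corner term and is restored by the second. If $\Sigma$ is the sum of the restored terms, we obtain $b^{-2}Z+\Sigma=0$. Repeating the operation gives $b^{-4}Z+\Sigma=0$, so $Z=0$.

As $U[0]\neq0$, this means that $\chi=1$ and $U[0]=b\,U[\gamma]^*$. The symmetric argument gives $U[\gamma]=b\,U[0]^*$. Hence $U[0]=b^2U[0]$, a contradiction.
\end{proof}

Put $\alpha=\min Y$, $\omega=\max Y$ and $J=Y\cap(\alpha+2\eps\Z)$. The crossing relation now reads
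\begin{equation} \label{eqn:J}
\sum_{\phi\in J}\pm V_{j(\phi)}[\phi]=0 .
\end{equation}

\begin{prop} \label{prop:margin}
We have
\begin{equation} \label{eqn:margin}
\alpha+\eps\geq\pi/2-\tau,\qquad \gamma-\omega+\eps\geq\pi/2-\tau .
\end{equation}
Moreover, if $\phi\in J$ and $0<\psi<\pi-2\tau$, then $V_{j(\phi)}[\phi-\psi]$ is zero or a corner term.
\end{prop}

\begin{proof}
By~\eqref{eqn:partial} and $U[0]=0$, we have $g=0$ on $[0,\alpha+2\eps)$ and $g(\alpha+2\eps)=s(\alpha)$. So $U[-\phi]=0$ and $U[\phi]=V_1[\phi]$ for $0\leq\phi<\alpha+2\eps$. Equation~\eqref{eqn:bracket} then gives
\begin{gather*}
V_1[-\phi]=-b\,V_1[\phi]^*,\qquad V_2[-\phi]=0,\qquad 0\leq\phi<\alpha+2\eps,\\
V_2[-\alpha-2\eps]=b^{-1}s(\alpha)^*-b\,V_1[\alpha]^* .
\end{gather*}
Set $(\ell,\lambda)=(2\alpha,-b)$ if $\alpha\in Y_1$, and $(\ell,\lambda)=(2\alpha+2\eps,-1/b)$ if $\alpha\in Y_2$. In both cases
\[
V_{j(\alpha)}[\alpha-\ell]=\lambda V_{j(\alpha)}[\alpha]^* .
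\]

Let $\phi\in J$ and $0<\psi\leq\ell$, with $(\phi,\psi)\neq(\alpha,\ell)$. We claim that $V_{j(\phi)}[\phi-\psi]$ is zero or a corner term. This is clear if $\phi-\psi\geq0$. Otherwise the formulae above show that it is zero:
\begin{itemize}
\item if $\alpha\in Y_1$, then $\phi-\psi>-\alpha$;
\item if $\alpha\in Y_2$ and $\phi\in Y_2$, then $\phi-\psi>-\alpha-2\eps$;
\item if $\alpha\in Y_2$ and $\phi\in Y_1$, then $\phi-\psi\geq-\alpha$ and $V_1[\alpha]=0$.
\end{itemize}

Suppose that $\ell<\pi-2\tau$. By~\eqref{eqn:delta}, we may translate~\eqref{eqn:J} by $-\ell$ and then by $\ell$. The term at $\alpha$ is multiplied by $\lambda^2$, and every other term is discarded or restored. Repeating and subtracting gives $(\lambda^4-\lambda^2)V_{j(\alpha)}[\alpha]=0$, a contradiction.

So $\ell\geq\pi-2\tau$. This proves the last assertion and the first of inequalities~\eqref{eqn:margin}. The second follows by symmetry.
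\end{proof}

\subsubsection*{The remaining relations}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Consider the nonempty sets $J'\subset J$ which carry a relation
\[
\sum_{\phi\in J'}c_\phi V_{j(\phi)}[\phi]=0,\qquad c_\phi\neq0 .
\]
There is at least one, by~\eqref{eqn:J}. Choose one whose largest element is least. It has at least two points, and we claim:
\begin{quote}
$(**)$ two points of $J'$ less than $\pi-2\tau$ apart belong to different polygons.
\end{quote}
Suppose instead that two points of the same polygon are at distance $\psi<\pi-2\tau$, and translate by $-\psi$. By proposition~\ref{prop:margin}, the nonzero terms of the translate are corner terms, at distinct points of $J$. There is at least one, since the larger of the two points is carried to the smaller. The largest element has decreased, contrary to the choice of $J'$.

Suppose that $J'$ contains three points $\phi<\phi'<\phi''$. Lemma~\ref{lem:geometry}(i) and (ii), applied at $\phi$ and at $\phi''$, give $\phi'\geq2\tau$ and $\gamma-\phi'\geq2\tau$. Hence both $\phi'-\phi$ and $\phi''-\phi'$ are less than $\pi-2\tau$. By $(**)$ and lemma~\ref{lem:geometry}(iii),
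\[
2(\phi''-\phi)\geq2\pi+a'(\phi)+\tau+a(\phi'').
\]
Part (ii) also gives $2\phi\geq a(\phi)$ and $2(\gamma-\phi'')\geq a'(\phi'')$. Adding the three inequalities yields $2\gamma\geq2\pi+3\tau$, although $\gamma<\pi$.

So $J'$ consists of two points $\phi<\phi'$. Put $\beta=\phi'-\phi$. By proposition~\ref{prop:indep}(ii), the two series have the same axis, so $a(\phi)=a(\phi')$ and $a'(\phi)=a'(\phi')$. Lemma~\ref{lem:geometry}(ii) gives $\gamma\geq\beta+2\tau$, and in particular $\beta<\pi-2\tau$. By $(**)$ and lemma~\ref{lem:geometry}(iii), $2\beta\geq\pi+\tau$. Adding inequalities~\eqref{eqn:margin} and using $\eps\leq\pi-\gamma$, we obtain
\[
\pi-2\tau\ \leq\ \gamma-\beta+2\eps\ \leq\ 2\pi-\gamma-\beta\ \leq\ 2\pi-2\beta-2\tau\ \leq\ \pi-3\tau .
\]
This is impossible because $\tau>0$. Therefore $D_1=D_2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:all}]
If $k\notin\mathcal{E}$, no angle is resonant and theorem~\ref{thm:main} applies. It remains to find the rational points of $\mathcal{E}$.

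For $k\in\mathcal{E}$, the number $b$ equals $(1-\zeta)/(1-\zeta')$ times a root of unity, where $\zeta,\zeta'\neq1$ are roots of unity. Let $v$ be a $p$-adic valuation with $v(p)=1$. Then $v(1-\zeta)=1/(p^{m-1}(p-1))$ if $\zeta$ has order $p^m$, and $v(1-\zeta)=0$ otherwise~\cite[chapters~1 and~2]{Was}. Hence $|v(b)|\leq1/(p-1)$ for every prime $p$. If $b$ is rational and $0<|b|<1$, this forces $|b|=1/2$, so $k=3$ or $k=1/3$.
\end{proof}

\begin{rmk}
The Cauchy data were used only to obtain $u_1=u_2$ on $\Omega\setminus X$. Every radius of continuation was measured from a point of $X$, which is why the distance to $\partial\Omega$ plays no part.
\end{rmk}

\begin{rmk}
For a resonant angle $\theta$ with $\tau=p\pi/q$, a rational root $\nu$ of~\eqref{eqn:exponents} generates the whole progression of roots $\nu+q\Z$, and lemma~\ref{lem:skolem} fails. A treatment of the remaining case must therefore replace proposition~\ref{prop:indep}, both at common vertices in lemma~\ref{lem:inside} and in section~\ref{sec:cross}.
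\end{rmk}

\section{Conclusion}

The classical argument for convex polygons works at a vertex of one competitor which lies outside the other. It needs either a hypothesis which makes that vertex singular, or enough space around the inclusion to exploit its rotational symmetry.

The argument given here works at a crossing of the two boundaries, where equality of the data imposes the relation~\eqref{eqn:crossing} on the vertices hidden in the overlap. Rotational symmetry is still essential, but it is applied in lemma~\ref{lem:shift} to a sum of corner series whose singularities cancel. The space it needs is supplied by the disc $B$ instead of by $\Omega$. As a result, for every $k\notin\mathcal{E}$, the planar theorem of Friedman and Isakov holds without condition~\eqref{eqn:distance}.

\end{document}
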